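# Mixed isotropic extension of first-order wave equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang (2025) extended one-dimensional wave equations to isotropic equations by raising their order in time, and concluded that the Korteweg–de Vries–Burgers (KdVB) equation cannot be made isotropic without losing solutions. We first determine exactly when that construction succeeds, without its assumption that no terms cancel. We then keep the lower time derivatives that it eliminates, and obtain a necessary and sufficient condition for an isotropic, solution-preserving extension of any given order. The condition yields a complete classification of polynomial reaction–convection equations with linear diffusion or dispersion. The advection–diffusion, KdVB and modified KdVB equations, all previously classed as inherently anisotropic, are extensible, with minimal orders 2, 3 and 4. For KdVB we give an explicit extension in every dimension that is locally well-posed and has no exponentially growing linear modes. The Burgers–Fisher equation has no extension of any order.

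## 1. Motivation for mixed isotropic extension

A medium without a preferred direction should be described by an equation without one. Many reduced wave models fail this requirement. The KdV equation (Korteweg & de Vries 1895) and its dissipative counterpart, the KdVB equation (Johnson 1970), each select a direction of propagation. It is natural to look for one isotropic equation that contains all their solutions, travelling in every direction.

The familiar generalizations do not achieve this. The Boussinesq (1871) equation is isotropic but agrees with KdV only asymptotically. The equation of Kadomtsev & Petviashvili (1970) keeps a preferred axis. The two-mode equations of Korsunsky (1994) and Alquran, Jaradat & Syam (2018) are second order in time, and we show below that no such equation can contain the KdVB waves of both directions.

The closest work is that of Zhang (2025), who formulated the problem. His T$^n\Lambda^m$ extension differentiates the equation in time, eliminates every lower time derivative, and writes the result for a tensor of order $m$. He classified a list of equations under the assumption that no terms cancel. The advection–diffusion, KdVB and mKdV–Burgers (mKdVB) equations admit no such extension. He inferred that they cannot describe isotropic systems without losing solutions.

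That inference overlooks equations in which the lower time derivatives remain. For example, both equations $\phi_t=\lambda\phi_{xx}\pm\phi_x$ imply the isotropic equation $(\partial_t-\lambda\partial_x^2)^2\phi=\phi_{xx}$. Nonlinear operators cannot be multiplied in this way, and an extension may or may not exist.

This paper decides when it does. Theorem 1 settles Zhang's classification for all polynomial equations. Theorem 2 gives the criterion for the wider class of extensions, and Theorem 3 evaluates it for a large family. Section 3 finds minimal orders and constructs the extension of KdVB.

## 2. Mixed extension framework

Write $\partial=\partial_x$ and $\phi_j=\partial^j\phi$, and let $\mathcal A$ be the ring of real polynomials in $\phi=\phi_0,\phi_1,\phi_2,\dots$. We consider

$$\partial_t\phi=F[\phi],\qquad F\in\mathcal A,\quad F[0]=0. \tag{2.1}$$

The *order* of $P\in\mathcal A$ is the largest $k$ for which $\phi_k$ occurs in $P$, and its *separant* is $\partial P/\partial\phi_k$. The ideal generated by $P_1,P_2,\dots$ and all their $x$-derivatives is written $[P_1,P_2,\dots]$. Time differentiation along (2.1) is the derivation

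$$D_F=\sum_j(\partial^jF)\frac{\partial}{\partial\phi_j}.$$

It commutes with $\partial$, and solutions satisfy $\partial_t^n\phi=F^{(n)}:=D_F^n\phi$.

If $\phi$ is the component of a tensor of order $m$, reflection sends it to $(-1)^m\phi(-x,t)$. Following Zhang, we call a monomial with $p$ spatial derivatives and $q$ factors *isotropic* if $p+(q-1)m$ is even. Let $E$ be the sum of the isotropic terms of $F$, and $O$ the sum of the others. Then

$$F=E+O,\qquad \tilde F=E-O,$$

where $\tilde F$ defines the reflected equation. Reflection also carries $F^{(n)}$ to $\tilde F^{(n)}$.

We define a *mixed extension of order $n$* to be an equation

$$\partial_t^n\phi=G[\phi,\partial_t\phi,\dots,\partial_t^{n-1}\phi], \tag{2.2}$$

where $G$ is a polynomial in its arguments and their $x$-derivatives, all its monomials are isotropic, and

$$F^{(n)}=G[\phi,F^{(1)},\dots,F^{(n-1)}]. \tag{2.3}$$

Identity (2.3) ensures that every smooth solution of (2.1) solves (2.2). It is also necessary for this whenever (2.1) is locally solvable for all smooth compactly supported data. We require the solved form (2.2) so that the extension is an evolution equation, which excludes relations such as $(\phi_t-E)^2=O^2$. Zhang's T$^n\Lambda^m$ extension is the case in which $G$ contains no time derivatives.

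His tensorization carries (2.2) to any dimension $d$. In each monomial, replace $\partial_t^k\partial^j\phi$ by $\partial_t^k\nabla^j\Phi$. Leave the $m$ indices of one factor $\Phi$ free, and contract the other $p+(q-1)m$ indices in pairs. The result is $\mathrm O(d)$-covariant. It reduces to (2.2) for $\Phi=\phi(\boldsymbol e\cdot\boldsymbol x,t)\,\boldsymbol e^{\otimes m}$, for every unit vector $\boldsymbol e$. It therefore suffices to work in one dimension.

We begin by showing that cancellation never helps Zhang's construction.

**Theorem 1.** *Equation (2.1) has a T$^n\Lambda^m$ extension if and only if $O=0$, or $n$ is even and $E=0$.*

*Proof.* The extension exists exactly when $F^{(n)}=\tilde F^{(n)}$. Sufficiency follows from $(-F)^{(n)}=(-1)^nF^{(n)}$. For necessity, let $n\ge2$, $F\ne0$, $H=\tilde F$ and $F^{(n)}=H^{(n)}$. The polynomials $F$ and $H$ have the same order $k$.

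Suppose first that $k\ge1$, and let $S$ be the separant of $F$. Write $P'=\sum_j(\partial P/\partial\phi_j)\partial^j$ for the linearization of $P$. The operators $\mathsf L_n^F=(F^{(n)})'$ obey

$$\mathsf L^F_{n+1}=D_F(\mathsf L^F_n)+\mathsf L^F_nF',$$

where $D_F$ acts on the coefficients. Hence $\mathsf L_n^F$ has leading term $S^n\partial^{nk}$. The separant of $H$ is therefore $S$, or $-S$ with $n$ even. In the latter case replace $H$ by $-H$. It remains to show that $Z=F-H$ vanishes.

If it does not, $Z$ has some order $l$ with $0\le l<k$ and a separant $T\neq0$. The difference $\mathsf M_n=\mathsf L_n^F-\mathsf L_n^H$ satisfies $\mathsf M_1=Z'$ and

$$\mathsf M_{n+1}=D_F(\mathsf M_n)+D_Z(\mathsf L_n^H)+\mathsf M_nF'+\mathsf L_n^HZ'.$$

By induction $\mathsf M_n$ has order at most $(n-1)k+l$. Its coefficient of that order is

$$nS^{n-1}T\quad(l\ge1),\qquad \tfrac n2S^{n-2}\big(2ST+(n-1)D_ZS\big)\quad(l=0).$$

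The first expression is nonzero. For the second, let $Z_r\phi^r$ be the leading term of $Z(\phi)$, so that $r\ge1$. Among the terms of $S$ of highest degree $s$, let $S_0$ collect those with the highest power $i$ of $\phi$. For $j\ge1$, $\partial^j(\phi^r)$ equals $r\phi^{r-1}\phi_j$ plus terms with lower powers of $\phi$. The corresponding top part of $2ST+(n-1)D_ZS$ is thus

$$Z_r\big\{2r+(n-1)(i+r(s-i))\big\}\phi^{r-1}S_0\ne0 .$$

In both cases this contradicts $\mathsf M_n=0$.

Now let $k=0$, so that $F$ and $H$ are polynomials in $\phi$ of the same degree $r$. Comparing the leading terms of $F^{(n)}$ and $H^{(n)}$, and again replacing $H$ by $-H$ if needed, we may assume that they have the same leading coefficient $F_r$. If $Z=F-H$ has leading term $Z_l\phi^l$, then $l\ge1$ and

$$F^{(n)}-H^{(n)}=\sum_{i=0}^{n-1}D_F^iD_ZD_H^{n-1-i}\phi .$$

All summands have the same degree, and their leading coefficients are positive multiples of $F_r^{n-1}Z_l$. They cannot cancel, so $Z=0$. ∎

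Theorem 1 proves Zhang's table for all nonzero values of its coefficients, apart from its last row, which is not of the form (2.1). It also shows that his construction fails whenever isotropic and anisotropic terms are both present.

For mixed extensions, define

$$O_k=D_E^kO,\qquad J_0=0,\qquad J_k=[O_0,\dots,O_{k-1}],\qquad J=\bigcup_kJ_k .$$

Since $D_EJ_k\subset J_{k+1}$, the condition $O_k\in J_k$ persists for all larger $k$ once it holds.

**Theorem 2.** *A mixed extension of order $n$ exists if and only if $O_{n-1}\in J_{n-1}$.*

*Proof.* Let $\delta_k=F^{(k)}-\tilde F^{(k)}$. Then $\delta_1=2O$ and $\delta_{k+1}=D_F\delta_k+2D_O\tilde F^{(k)}$. Because $D_O$ maps $\mathcal A$ into $J_1$, induction gives

$$\delta_k-2O_{k-1}\in J_{k-1}. \tag{2.4}$$

The stated condition is therefore equivalent to $\delta_n\in[\delta_1,\dots,\delta_{n-1}]$.

If an extension exists, reflecting (2.3) gives the same identity for $\tilde F$ with the same $G$. Subtracting the two identities puts $\delta_n$ in $[\delta_1,\dots,\delta_{n-1}]$.

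Conversely, suppose $\delta_n=\sum_{k=1}^{n-1}\mathsf B_k\delta_k$, where the $\mathsf B_k$ are linear differential operators with coefficients in $\mathcal A$. Set

$$G_0=F^{(n)}+\sum_{k=1}^{n-1}\mathsf B_k\big(\partial_t^k\phi-F^{(k)}\big).$$

This satisfies (2.3) for both $F$ and $\tilde F$, and so does its reflection. The average of the two is the required $G$. ∎

**Corollary.** *If $J$ contains $\phi_N+Q$ for some $Q$ of order less than $N$, a mixed extension exists. In particular, one exists whenever the separant of $O$ is a nonzero constant.*

*Proof.* The element lies in some $J_k$. Its derivatives eliminate $\phi_N,\phi_{N+1},\dots$, so $\mathcal A/J_k$ is a finitely generated algebra. By Hilbert's basis theorem the chain $J_k\subset J_{k+1}\subset\cdots$ stabilizes. ∎

Stabilizing chains of ideals of Lie derivatives are a standard tool for ordinary differential equations (Novikov & Yakovenko 1999). Here there are infinitely many variables, and the chain can fail to stabilize. We now determine exactly when it fails for the family

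$$\partial_t\phi=\sum_{j=2}^{\ell}\lambda_j\phi_j+a(\phi)\phi_1+g(\phi),\qquad \ell\ge2,\quad\lambda_\ell\ne0, \tag{2.5}$$

where $a$ and $g$ are polynomials and $g(0)=0$. Define three polynomials as follows:

- for even $m$, let $(b,f,r)=(a,0,g)$;
- for odd $m$, let $b$ and $f$ be the even parts of $a$ and $g$, and let $r$ be the odd part of $g$.

**Theorem 3.** *If $\lambda_j\ne0$ for some odd $j$, equation (2.5) has a mixed extension for every $m$. Otherwise $O=b(\phi)\phi_1+f(\phi)$, and an extension exists unless $O\ne0$ and $b$, $f$, $\mathrm df/\mathrm d\phi$, $r$ have a common complex zero. In that case there is no extension of any order.*

*Proof.* The first statement follows from the Corollary. Assume from now on that only even $j$ occur and that $O\ne0$. We work with complex coefficients, which does not affect membership of real polynomials in $J_k$. Put $\mathfrak n=[\phi_1]$. The derivation $D_E$ preserves $\mathfrak n$ and $\mathfrak n^2$, and acts modulo $\mathfrak n$ as $r\,\mathrm d/\mathrm d\phi$.

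*(i) A common zero $\zeta$ prevents extension.* Expand in $y=\phi-\zeta$ and its derivatives. The lowest homogeneous part of $O$ has some degree $q\ge2$. The lowest part of $E$ is $\omega(\partial)y$, where $\omega$ is a polynomial of even degree $\ell$.

We use the symbols of Gel'fand & Dikii (1975), identifying $y_{j_1}\cdots y_{j_q}$ with the symmetrization of $\xi_1^{j_1}\cdots\xi_q^{j_q}$. On parts of degree $q$, the operator $\partial$ multiplies by $\Xi=\sum_i\xi_i$, and the lowest part of $D_E$ multiplies by $\Omega=\sum_i\omega(\xi_i)$. The lowest part of $O_k$ is therefore $o\,\Omega^k$, where $o\ne0$ is the symbol of the lowest part of $O$.

If $O_k\in J_k$, taking parts of degree $q$ and cancelling $o$ gives

$$\Omega^k=\sum_{i<k}P_i(\Xi)\,\Omega^i$$

for some polynomials $P_i$. Set $\xi_1=-\xi_2=\xi$ and all other $\xi_i=0$. Then $\Xi=0$, while $\Omega$ has degree $\ell$ in $\xi$. The relation is impossible.

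*(ii) No common zero, and $f\ne0$.* Let $K$ be the set of $C$ such that, for some $N$, $J$ contains an element $P=C\phi_N+Q$ with $C$ and $Q$ of order less than $N$. Differentiating $P$ raises $N$ and leaves $C$ unchanged. Thus $K$ is an ideal, and it contains $J$ and the separants of the elements of $J$.

For $N$ at least two more than the order of $C$, Leibniz's rule gives

$$D_EP-\lambda_\ell\,\partial^\ell P=\Big(C\frac{\partial E}{\partial\phi_{\ell-1}}-\ell\lambda_\ell\,\partial C\Big)\phi_{N+\ell-1}+\text{terms of lower order}.$$

This type of computation is familiar from the symmetry approach to integrability (Mikhailov, Shabat & Sokolov 1991). The left side lies in $J$, so $\partial C\in K$. Hence $K$ is closed under $\partial$.

By the Corollary it suffices to show that $1\in K$. Suppose not. The Nullstellensatz holds over $\mathbb C$ for countably many variables, so $K$ has a zero. Read this zero as the Taylor coefficients of a formal series $\psi(x)$. Since $K$ is closed under $\partial$, all its elements vanish identically on $\psi$.

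If $b\ne0$, it is the separant of $O$, so $b(\psi)=0$. If $b=0$, then $f(\psi)=0$. In either case $\psi$ is a constant $\zeta$ with $b(\zeta)=0$. Moreover,

$$0=O_k[\zeta]=(r\,\mathrm d/\mathrm d\phi)^kf\,\big|_{\zeta}\quad\text{for all }k\geq 0.$$

This gives $f(\zeta)=0$. It also gives $r(\zeta)=0$, since otherwise every derivative of $f$ would vanish at $\zeta$.

By hypothesis, then, $f'(\zeta)\ne0$. We can write $O=(\phi-\zeta)U$ with $U[\zeta]=f'(\zeta)$. The element $U\,\partial O-O\,\partial U=U^2\phi_1$ lies in $J$, and its separant takes the value $f'(\zeta)^2\ne0$ at $\zeta$. That separant belongs to $K$, a contradiction.

*(iii) No common zero, and $f=0$.* Now $O=b\phi_1$, with $b$ and $r$ coprime. We show that $\phi_1\in J$, so that the Corollary applies. This is immediate if $b$ is constant, so assume it is not.

Repeatedly differentiating and multiplying by $\phi_1$ gives $b^{(i)}\phi_1^{2i+1}\in J$ for every $i$. Hence $\phi_1^\mu\in J$ for $\mu=2\deg b+1$.

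Next consider the ideal of polynomials $\chi(\phi)$ with $\chi\phi_1\in J+\mathfrak n^2$. It contains $b$. Let $\chi$ be its generator. Differentiation in $x$ shows that $\chi\mathfrak n\subset J+\mathfrak n^2$. Applying $D_E$ to $\chi\phi_1$ then gives $\chi'r\phi_1\in J+\mathfrak n^2$. So $\chi$ divides both $b$ and $\chi'r$. It therefore divides $\chi'$ and is constant. Consequently

$$\phi_1\equiv Q\pmod J\quad\text{for some }Q\in\mathfrak n^2 .$$

Let $W\geq2$ bound the number of derivatives in any term of $Q$. Replacing a factor $\phi_j$, $j\ge1$, by $\partial^{j-1}Q$ adds at least one differentiated factor and at most $W-1$ derivatives. After $s$ rounds of replacement, $\phi_1$ is congruent to a sum of terms, each having $\nu\ge s+1$ differentiated factors and at most $W\nu$ derivatives.

We now use the lemma of Levi (1942; see also Ritt 1950, chapter I). Write $\nu=i(\mu-1)+j$ with $0<j\le\mu-1$. The lemma states that a product of $\nu$ factors from $v,\partial v,\partial^2v,\dots$ lies in $[v^\mu]$ if it has fewer than $i(i-1)(\mu-1)+2ij$ derivatives in total. This bound grows quadratically in $\nu$. Taking $v=\phi_1$ and $s$ large, every term lies in $[\phi_1^\mu]\subset J$. ∎

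When $\zeta$ is real, the obstruction in (i) does not depend on $G$ being polynomial. Let $G$ be any reflection-covariant $C^1$ function of finitely many derivatives that satisfies (2.3). Subtracting the two forms of (2.3) gives $\delta_n=\sum_{k<n,\,j}c_{kj}\partial^j\delta_k$ with continuous coefficients $c_{kj}$. Replace $y$ by $\varepsilon y$, divide by $\varepsilon^q$ and let $\varepsilon\to0$. By (2.4), the same impossible relation for $\Omega$ results.

## 3. Examples: minimal orders and inherent anisotropy

Table 1 lists the least order of a mixed extension for several equations. All displayed coefficients are nonzero. The entries are derived below.

| Equation | $F[\phi]$ | T$^n\Lambda^m$ extension | Least order, $m$ even | Least order, $m$ odd |
|---|---|---|---|---|
| Advection–diffusion | $\phi_1+\lambda\phi_2$ | none | 2 | 2 |
| Burgers | $\phi\phi_1+\lambda\phi_2$ | $m$ odd | none | 1 |
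| KdV | $\phi\phi_1+\beta\phi_3$ | $m$, $n$ even | 2 | 3 |
| KdVB | $\phi\phi_1+\lambda\phi_2+\beta\phi_3$ | none | 3 | 3 |
| mKdVB | $\phi^2\phi_1+\lambda\phi_2+\beta\phi_3$ | none | 4 | 4 |
| Burgers–Fisher | $\phi\phi_1+\lambda\phi_2+\phi(1-\phi)$ | none | none | none |

*Table 1. Minimal temporal orders of mixed isotropic extensions.*

The third column follows from Theorem 1. Order 1 occurs exactly when $O=0$. The entries equal to 2 follow from Theorem 1 and the example in §1.

The entries "none" in the last two columns follow from Theorem 3 with $\zeta=0$. For the Burgers–Fisher equation, $(b,f,r)$ equals $(\phi,0,\phi-\phi^2)$ for even $m$ and $(0,-\phi^2,\phi)$ for odd $m$. This equation thus has no extension for any $n$ or $m$, even with $G$ of class $C^1$.

For KdV and KdVB with odd $m$, we have $O=\beta\phi_3$ and $E=\phi\phi_1+\lambda\phi_2$, where $\lambda=0$ is allowed. Modulo $J_1=[\phi_3]$,

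$$O_1\equiv3\beta\phi_2^2,\qquad D_E(\phi_2^2)\equiv6\phi_1\phi_2^2 .$$

Thus $O_1\notin J_1$ and $O_2\in J_2$, and the least order is 3.

For even $m$ we treat the KdVB equation in the general form

$$\partial_t\phi=\lambda\phi_{xx}+\sigma(a\phi_x+\beta\phi_{xxx}),\qquad a=c+\alpha\phi,\quad\sigma=\pm1,\quad\alpha\beta\lambda\neq0. \tag{3.1}$$

Shallow water of depth $h$ corresponds to $\alpha=3c/2h$ and $\beta=ch^2/6$. With $O=a\phi_1+\beta\phi_3$, we find

$$O_1=\lambda\partial^2O-2\alpha\lambda\phi_1\phi_2 .$$

Since $\mathcal A/J_1=\mathbb R[\phi,\phi_1,\phi_2]$, we have $O_1\notin J_1$, so order 2 is impossible.

This lower bound holds for arbitrary right-hand sides. Take $\lambda>0$, and start both equations (3.1) from a nonconstant periodic solution $\psi$ of $O[\psi]=0$, that is, a cnoidal profile. The two solutions have the same initial $\phi$ and $\phi_t$. By (2.4), their values of $\phi_{tt}$ differ by $-4\alpha\lambda\psi_x\psi_{xx}\not\equiv0$. No equation $\phi_{tt}=G[\phi,\phi_t]$, local or nonlocal, can contain both.

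Order 3 is attained. In $d$ dimensions put $\mathcal H=\partial_t-\lambda\nabla^2$ and $\Pi=c\phi+\tfrac12\alpha\phi^2+\beta\nabla^2\phi$, and consider

$$\begin{aligned}
\mathcal H\phi&=w,\\
\mathcal Hw&=\nabla\cdot(a\nabla\Pi)+\beta\nabla^4\Pi-\alpha\lambda z,\\
\mathcal Hz&=2\nabla\cdot(\nabla^2\Pi\,\nabla\phi)+\frac{2\lambda}{\beta}\big(az-2w\nabla^2\phi\big)-\frac{\theta\lambda}{\beta a}I,
\end{aligned} \tag{3.2}$$

where $\theta\in[0,1)$ is a parameter and

$$I=a\big(\beta\nabla^2z+4az-6w\nabla^2\phi-2\nabla\phi\cdot\nabla w\big)+2\alpha|\nabla\phi|^2w+\alpha\beta\big(z\nabla^2\phi-\nabla\phi\cdot\nabla z\big).$$

The first two lines define $w$ and $z$ in terms of $\phi$. The system is therefore a single isotropic equation for $\phi$, of third order in time and of the form (2.2). It is polynomial for $\theta=0$. For $\theta\ne0$ it is rational and is used where $a\neq0$, which in shallow water includes all $\phi>-2h/3$. Setting $\lambda=0$ in the first two lines gives, in one dimension, the second-order elevation of KdV introduced by Zhang.

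**Theorem 4.** *Let $\lambda>0$ and $d\ge1$.*

*(a) If $\phi$ is a smooth solution of (3.1), with either sign, then $\phi(\boldsymbol e\cdot\boldsymbol x,t)$ solves (3.2) for every unit vector $\boldsymbol e$.*

*(b) For $\theta=\frac12$, the linearization about any constant state with $a\ne0$ has, at wavenumber $k$, the growth rates*

$$-\lambda k^2\pm\mathrm ik(a-\beta k^2),\qquad-\tfrac12\lambda k^2 .$$

*(c) Let $s>d/2+2$ and $X^s=H^{s+3}\times H^s\times H^{s-1}$, on $\mathbb R^d$ or a torus. For all data $(\phi,w,z)\in X^s$, system (3.2) has a unique solution in $C([0,T];X^s)$ for some $T>0$, with locally Lipschitz dependence on the data. If $\theta\ne0$, we assume $c\ne0$ and $\inf|a|>0$ initially.*

*Proof.* (a) By isotropy it suffices to take $d=1$. A solution of (3.1) has $w=\sigma\Pi_x$. Since $\mathcal H\Pi=aw+\beta w_{xx}-\alpha\lambda\phi_x^2$, we obtain

$$\mathcal Hw=(a\Pi_x)_x+\beta\Pi_{xxxx}-\alpha\lambda\sigma(\phi_x^2)_x .$$

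The second line of (3.2) therefore gives $z=\sigma(\phi_x^2)_x$. Next, $\mathcal H(\phi_x^2)=2\phi_xw_x-2\lambda\phi_{xx}^2$, so

$$\mathcal Hz=2(\phi_x\Pi_{xx})_x-4\lambda\sigma\phi_{xx}\phi_{xxx}.$$

Substituting $\sigma\beta\phi_{xxx}=w-\sigma a\phi_x$ yields the third line with $\theta=0$. Finally, direct differentiation gives

$$\beta z_{xx}+4az-6w\phi_{xx}-2\phi_xw_x=-2\sigma\alpha\phi_x^3,$$

$$2\phi_x^2w+\beta(z\phi_{xx}-\phi_xz_x)=2\sigma a\phi_x^3 .$$

Hence $I=0$, and the third line holds for every $\theta$.

(b) The linearized equations are

$$\mathcal H^2\phi=(a+\beta\nabla^2)^2\nabla^2\phi-\alpha\lambda z,\qquad z_t=(1-\theta)\lambda\nabla^2z+(2-4\theta)\frac{\lambda a}{\beta}z .$$

They are triangular, and the rates can be read off. The term in $I$ serves to remove the long-wave growth that occurs for $\theta=0$ when $a/\beta>0$.

(c) Write (3.2) as $V_t=\mathcal LV+\mathcal N(V)$, with $V=(\phi,w,z)$ and

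$$\mathcal LV=\big(\lambda\nabla^2\phi+w,\ \ \lambda\nabla^2w-\beta^2(1-\nabla^2)^3\phi,\ \ (1-\theta)\lambda\nabla^2z\big).$$

On the pair $\big(|\beta|(1-\nabla^2)^{3/2}\phi,\,w\big)$, the semigroup $\mathrm e^{t\mathcal L}$ acts in each Fourier mode as a rotation times $\mathrm e^{-\lambda k^2t}$. On $z$ it is a heat semigroup. It is thus strongly continuous on $X^s$, and maps $X^{s-1}$ to $X^s$ with norm at most $Ct^{-1/2}$ for $0<t\le1$.

The first component of $\mathcal N$ is zero. The second contains at most four derivatives of $\phi$, together with undifferentiated $z$. The third contains at most five derivatives of $\phi$ and one derivative of each of $w$ and $z$. The spaces $H^{s-1}$ and $H^{s-2}$ are algebras, and $\phi\mapsto1/a-1/c$ is locally Lipschitz in $H^{s+3}$ where $\inf|a|>0$. So $\mathcal N:X^s\to X^{s-1}$ is locally Lipschitz.

On a small ball about $\mathrm e^{t\mathcal L}V(0)$, the Duhamel map is then a contraction with constant $O(T^{1/2})$. This gives existence, uniqueness and Lipschitz dependence. ∎

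For mKdVB, the splitting into $E$ and $O$ is the same for all $m$. Rescaling $\phi$, $E$ and $O$ by nonzero complex constants does not affect the criterion, so we take $O=\phi^2\phi_1+\phi_3$ and $E=\phi_2$. Then

$$O_1=\partial^2O-2Y,\qquad Y=\phi_1^3+2\phi\phi_1\phi_2,$$

and $O_k\equiv-2D_E^{k-1}Y$ modulo $J_k$ for $k\geq1$.

Modulo $J_1$, substitute $\phi_3=-\phi^2\phi_1$ and work with polynomials in $\phi,\phi_1,\phi_2$. Give $\phi_j$ the weight $j+1$. The substitution preserves the weight, the parity of the number of derivatives, and $\mathfrak n^2$. We find

$$\begin{aligned}
\phi^2Y&=\phi^2\phi_1^3+2\phi^3\phi_1\phi_2,\\
\partial^2Y&\equiv12\phi_1\phi_2^2-11\phi^2\phi_1^3-8\phi^3\phi_1\phi_2,\\
D_EY&\equiv2\phi_1\phi_2^2-7\phi^2\phi_1^3-4\phi^3\phi_1\phi_2 .
\end{aligned}$$

The first two expressions span the odd part of $J_2/J_1$ of weight 8. The coefficient matrix of all three has determinant $-92$. Hence $O_2\notin J_2$, and $J_3$ contains each of the three monomials that appear.

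The polynomial $D_E^2Y$ is odd, has weight 10 and lies in $\mathfrak n^2$. Modulo $J_1$ it is therefore a combination of

$$\phi^5\phi_1\phi_2,\quad\phi^2\phi_1\phi_2^2,\quad\phi^4\phi_1^3,\quad\phi\phi_1^3\phi_2,\quad\phi_1^5 .$$

The first three are multiples of the monomials just obtained. The fourth then lies in $J_3$ because $\phi\phi_2Y$ does, and the fifth because $\phi_1^2Y$ does. So $O_3\in J_3$, and the least order is exactly 4.

There is no universal bound on the least order. Take $F=\phi_N+\phi^2$ with $N$ odd and $m$ even, so that $O_k=k!\,\partial^N(\phi^{k+1})$. The function $\phi=x$ annihilates $J_{N-1}$ but not $O_{N-1}$. On the other hand, differentiating $(\phi(x)-\phi(x_0))^{N+1}$ $N$ times at $x=x_0$ gives

$$\sum_{j=1}^{N+1}\binom{N+1}{j}(-\phi)^{N+1-j}\,\partial^N(\phi^j)=0,$$

so $O_N\in J_N$. The least order is $N+1$.

Keeping time derivatives also changes the conclusion for the equation of Camassa & Holm (1993). Zhang argued that its unknown cannot be a velocity in an isotropic system. Write the equation and its reflection for $m=1$ as

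$$(1-\partial^2)\phi_t=E-2\sigma\kappa\phi_x,\qquad E=-3\phi\phi_x+2\phi_x\phi_{xx}+\phi\phi_{xxx},$$

and define $w=(1-\partial^2)\phi_t-E$. On solutions $w=-2\sigma\kappa\phi_x$. Using $\partial E=E'\phi_x$, we obtain

$$(1-\partial^2)w_t=-2\sigma\kappa\,\partial(E+w)=E'w+4\kappa^2\phi_{xx}.$$

This equation for $\phi$ is second order in time, with leading term $(1-\partial^2)^2\phi_{tt}$. All its monomials are isotropic for $m=1$, so it tensorizes with $\phi$ as a velocity.

## 4. Concluding remarks

Eliminating all lower time derivatives yields an isotropic equation only when reflection leaves the original equation unchanged or reverses its time. Keeping them has three consequences: 1) extensibility of each order is decided by the single condition $O_{n-1}\in J_{n-1}$; 2) every polynomial equation whose anisotropic part has a constant leading coefficient is extensible, whatever dissipation or reaction terms it contains; and 3) within the family (2.5), the only obstruction is a uniform equilibrium, possibly complex, at which the anisotropic part and its linearization both vanish.

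Dispersion and dissipation are thus compatible with isotropy. For KdVB, their combination raises the least temporal order from two to three.

Outside the family (2.5) and the scope of the Corollary, we have not reduced the existence of an extension to a finite test. Well-posedness has been proved only for (3.2), and only locally in time. That system reproduces all planar KdVB waves exactly, but its tensorization is not unique, and we have not derived its non-planar dynamics from the equations of fluid motion.
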